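\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}

\title{Periodic Extensions of Stationary Gaussian Processes and Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study when a Gaussian process that is stationary on an interval extends to a periodic stationary process. The answer is governed by one number computed from the covariance, which we call its aperture. Every length of at least $\pi$ times the aperture is a period of some extension, and $\pi$ is optimal. If the aperture is infinite, almost no length is a period. The aperture also determines, up to universal constants, the smallest range of a finitely dependent extension and, after a constant is removed from the covariance, the threshold beyond which all lengths are periods. We then carry the criterion over to isotropic fields in every dimension, and find the exact order of the smallest torus that carries a smooth Mat\'ern field.
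\end{abstract}

\section{\textbf{Introduction}}

The extension of stationary processes has a long history. Krein \cite{krein} proved that a continuous positive definite function on an interval extends to the whole line, and Rudin \cite{rudin} did the same for radial functions on a ball. Parthasarathy and Varadhan \cite{pv} passed from covariances to laws: a relatively stationary process, that is, one which is stationary within an interval, always has a stationary extension. Shen, Shen and Wang \cite{ssw} asked when the extension can be made periodic. They showed that periodicity restricts the law of the location of the supremum, studied earlier in \cite{ss}, and deduced that a prescribed period may be impossible. The problem of finding a criterion remained.

For Gaussian processes this question also underlies circulant embedding, a standard method of exact simulation \cite{wc,dn}. On a finite grid, a nonsingular Toeplitz covariance has extensions of all large periods, with bounds in terms of its condition number \cite{dms,nd}; see also \cite{cfpp}. These bounds blow up as the grid is refined, and in continuous time there may be no periodic extension at all. The results available there are sufficient conditions. They cover particular models \cite{stein,gneiting} and spectral densities with two-sided polynomial bounds \cite{bcm}, and have been made quantitative for the Mat\'ern family \cite{gknss,bgns}. We know of no earlier condition that is both necessary and sufficient.

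In this paper we give one. For a covariance $r$ of a process on $[-T/2,T/2]$, let $M$ be the least $m$ for which
\[
(m-s-t)\,r(s-t),\qquad s,t\in[-T/2,T/2],
\]
is a positive semidefinite kernel. Finding $M$ is a generalized eigenvalue problem that involves $r$ only on the window. Assuming nothing about $r$ except that it is continuous and not constant, we prove a dichotomy. If $M<\infty$, every $L\ge\pi M$ is a period of some extension. If $M=\infty$, the possible periods form a Lebesgue null set. Moreover, $M<\infty$ holds exactly when there is a finitely dependent extension, and the optimal range then lies between $M-T$ and $2\pi M-T$. For isotropic fields on a ball in $\R^d$, the same quantity decides the existence of a finitely dependent extension and, up to an arbitrarily small change of the radius, the existence of extensions to all large tori.

The main step is an inequality between a trigonometric polynomial with short negative arcs and the imaginary translates of a real-rooted one. We also use several classical ideas: Gale's description of the facets of cyclic polytopes \cite{gale}, M.~Riesz's argument for indeterminate moment problems \cite{akh}, the gluing of covariances along a band \cite{dg}, and Matheron's turning bands \cite{matheron}. Finiteness of $M$ is a weak form of the Bernstein inequality in de Branges spaces, for which see \cite{baranov}.

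The paper is arranged as follows. Section 2 defines the aperture and proves two auxiliary facts. Section 3 states the main theorem and constructs periodic extensions. Section 4 treats finitely dependent extensions and proves the converse. Section 5 deals with isotropic fields. In Section 6 we apply the results to Mat\'ern fields and to the location of the supremum.

\section{\textbf{Notation and preliminaries}}

Let $B_a$ be the closed ball of radius $a$ about the origin in $\R^d$, and write $x=(x_1,x')$. Throughout, $\mathbf X=\{X(t),~t\in B_{T/2}\}$ is a centered Gaussian process with $\mathbb E[X(s)X(t)]=r(s-t)$. We assume that $r$ is continuous on $B_T$ and \emph{not constant}, and that it is radial if $d\ge2$.

A \emph{spectral measure} of $r$ is a finite positive measure $\sigma$ on $\R^d$ such that $\int e^{it\cdot x}\dd\sigma(x)=r(t)$ for $t\in B_T$. By the theorems of Krein \cite{krein} and Rudin \cite{rudin}, such a measure exists. We may take it symmetric, and rotation invariant if $d\ge2$. All spectral measures have the same Fourier transform near $0$, so they form a weakly compact set.

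\begin{definition}
A number $L>0$ is a \emph{period} of $r$ if $\mathbf X$ has a stationary extension to $\R^d$ which is $L$-periodic in each coordinate. We put
\begin{align*}
L_*(r)&=\inf\{L_0:\text{ every }L\ge L_0\text{ is a period of }r\},\\
\ell_*(r)&=\inf\{\ell:\ \mathbf X\text{ has an $\ell$-dependent stationary extension}\},
\end{align*}
with $\inf\emptyset=\infty$.
\end{definition}

Any extension may be replaced by the Gaussian one with the same covariance. Thus $L$ is a period if and only if some spectral measure is carried by $(2\pi/L)\Z^d$. In particular, the set of periods is closed in $(0,\infty)$. Similarly, an $\ell$-dependent extension exists if and only if $r$ has a positive definite extension vanishing outside $B_\ell$.

\begin{definition}
The \emph{aperture} $M(r)\in[T,\infty]$ is the least $m$ for which the kernel $(m-s_1-t_1)r(s-t)$ is positive semidefinite on $B_{T/2}$. The \emph{reduced aperture} is $M_0(r)=\inf_cM(r-c)$, where $c$ ranges over the constants $c\ge0$ for which $r(s-t)-c$ is positive semidefinite on $B_{T/2}$.
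\end{definition}

By reflection, we may equally use the kernel $(m+s_1+t_1)r(s-t)$.

Let $\E_a$ be the space of functions $F(x)=\int e^{it\cdot x}\xi(\mathrm dt)$, where $\xi$ is a finite complex measure on $B_a$. Let $\Sc_a$ be the subspace of Schwartz functions. By the Paley--Wiener theorem, if $g\in\Sc_a(\R)$ is even, then $g(|x|)\in\Sc_a(\R^d)$. The integral of an element of $\E_T$ is the same for all spectral measures $\sigma$. For $F\in\E_{T/2}$ we write $\|F\|^2=\int|F|^2\dd\sigma$. Since
\[
2\int\im(\bar F\,\partial_1F)\dd\sigma=\iint(s_1+t_1)\,r(s-t)\,\xi(\mathrm ds)\bar\xi(\mathrm dt),
\]
the aperture is the least $m$ such that
\begin{equation}\label{ap}
2\left|\int\im(\bar F\,\partial_1F)\dd\sigma\right|\le m\|F\|^2\qquad\text{for all }F\in\E_{T/2}.
\end{equation}
It is enough to test \eqref{ap} on measures $\xi$ with a real smooth density.

The first auxiliary fact bounds the aperture from above.

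\begin{proposition}\label{delay}
Suppose that $r$ has a spectral measure with density $\rho$. Suppose also that for almost every $x'$ we have $\rho(\cdot,x')=|h|^2$, where $h$ belongs to the Hardy space $H^2$ of the upper half-plane, $h'\in L^2(\R)$, and $\im(\bar hh')\le b|h|^2$ on $\R$ for a fixed $b$. Then $M(r)\le T+2b$. In particular,
\begin{equation}\label{low}
M(r)\le T+\ell_*(r).
\end{equation}
\end{proposition}

\begin{proof}
Fix $F\in\E_{T/2}$ and $x'$. As a function of $x_1$, the product $Fh$ has spectrum in $[-T/2,\infty)$. Plancherel's theorem gives
\[
\int\im\bigl(\overline{Fh}\,(Fh)'\bigr)\dd x_1\ge-\frac T2\int|F|^2\rho\dd x_1 .
\]
The integrand on the left is at most $\im(\bar F\partial_1F)\rho+b|F|^2\rho$. Integrating over $x'$, and then replacing $F$ by $\bar F$, we obtain \eqref{ap} with $m=T+2b$.

Now let an extension of $r$ vanish outside $B_\ell$, and let $\rho$ be its spectral density. For almost every $x'$ we have $e^{i\ell x_1}\rho(\cdot,x')\in H^1$. If this function is not zero, let $h\in H^2$ be the outer function with $|h|^2=\rho(\cdot,x')$. Then $e^{i\ell x_1}\bar h=e^{i\ell x_1}\rho/h$ lies in the Smirnov class and in $L^2$, hence in $H^2$. Therefore $h$ has spectrum in $[0,\ell]$, and $e^{i\ell x_1}\bar h/h$ is a meromorphic inner function. The argument of such a function is nondecreasing on $\R$, which means that $\im(\bar hh')\le(\ell/2)|h|^2$. This proves \eqref{low}.
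\end{proof}

The second fact is the form of M.~Riesz's argument that we need.

\begin{lemma}\label{riesz}
Let $d=1$, and suppose that $r$ has two different spectral measures with locally finite supports. Then for every $R$ there is $C_R$ such that
\[
\sup_{z\in\mathbb C,\ |z|\le R}|F(z)|\le C_R\|F\|,\qquad F\in\E_{T/2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the difference of the two measures. For each $z$, the function $x\mapsto(F(x)-F(z))/(x-z)$ belongs to $\E_{T/2}$, so $\Delta$ annihilates it. Hence
\[
F(z)\int\frac{\dd\Delta(x)}{x-z}=\int\frac{F(x)\dd\Delta(x)}{x-z}.
\]
The integral on the left is a nonzero meromorphic function of $z$. Choose a circle about $0$ of radius larger than $R$ that avoids its zeros and poles. On this circle $|F(z)|\le C\|F\|$, and the maximum principle applies.
\end{proof}

\section{\textbf{Periods of Gaussian processes}}

In this section and the next, $d=1$. The following is our main result.

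\begin{theorem}\label{main}
Write $M=M(r)$ and $M_0=M_0(r)$.
\begin{enumerate}
\item[(a)] Every finite $L\ge\pi M$ is a period of $r$. More generally, for every $\alpha\in\R$ there is a spectral measure carried by $(\alpha+2\pi\Z)/L$.
\item[(b)] $M-T\le\ell_*(r)\le2\pi M-T$.
\item[(c)] $M_0/6\le L_*(r)\le\pi M_0$.
\item[(d)] If $M=\infty$, the set of periods of $r$ has Lebesgue measure zero.
\end{enumerate}
In particular, the following are equivalent: the aperture is finite; all large numbers are periods; the set of periods has positive measure; $\mathbf X$ has a finitely dependent stationary extension.
\end{theorem}

The reduced aperture is needed in (c) because adding a large constant to $r$ preserves every period but makes $M$ large.

We divide the proof into two parts. Part I proves (a) and is given here. Part II needs a gluing construction and is deferred to Section~4. We start with a discrete statement.

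\begin{proposition}\label{disc}
Let $n\ge1$, and let $r_{-n},\dots,r_n$ be a real even sequence with $r_0>0$. Suppose that $m>0$ and that both matrices
\[
\bigl((m\pm(j+k-n))\,r_{j-k}\bigr)_{j,k=0}^n
\]
are positive semidefinite. Let $N\ge3$ be an integer with $m\sin(\pi/N)\le1$. Then each set $\Gamma=\theta+(2\pi/N)\Z$ in $\R/2\pi\Z$ carries a positive measure $\sigma$ with $\int e^{ijx}\dd\sigma=r_j$ for $|j|\le n$.
\end{proposition}

\begin{proof}
Define a linear functional $\Lambda$ on trigonometric polynomials of degree at most $n$ by $\Lambda(e^{ijx})=r_j$. Let $F(x)=\sum_{j=0}^na_je^{i(j-n/2)x}$. Adding the two matrices shows that $\Lambda(|F|^2)\ge0$. Applying the hypothesis to the vector $(a_je^{-(j-n/2)y})_j$ gives
\begin{equation}\label{vert}
\frac{\mathrm d}{\mathrm dy}\Lambda\bigl(|F(\cdot+iy)|^2\bigr)\le m\,\Lambda\bigl(|F(\cdot+iy)|^2\bigr),\qquad y\in\R .
\end{equation}

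By Farkas' lemma, it suffices to show that $\Lambda\ge0$ on the cone of real trigonometric polynomials of degree at most $n$ which are nonnegative on $\Gamma$. Put $\beta=\pi/N$. The diagonal entries give $m\ge n$, and $\sin\beta>2/N$, so $N>2n$. The cone is therefore polyhedral and contains no line, and we need only consider its extreme rays.

An extreme $G$ vanishes at $2n$ points of $\Gamma$. These are all its zeros, and they are simple. So $G$ is negative on exactly $n$ arcs, each of which joins two neighboring points of $\Gamma$. If $c_1,\dots,c_n$ are the midpoints of these arcs, then up to a positive factor
\[
G(x)=\prod_{j=1}^n\bigl(v_j(x)-\eta\bigr),\qquad v_j(x)=1-\cos(x-c_j),\qquad\eta=1-\cos\beta .
\]
Consider the polynomial
\[
\Phi(w)=\Lambda\Bigl(\prod_{j=1}^n(v_j+w)\Bigr)=\sum_{k=0}^nb_kw^k .
\]
Every product of distinct $v_j$'s has the form $|F|^2$, so all $b_k\ge0$. We must show that $\Phi(-\eta)\ge0$.

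Take $F(x)=\prod_j\sqrt2\sin((x-c_j)/2)$. Then $|F(x+iy)|^2=\prod_j(v_j(x)+w)$ with $w=\cosh y-1$. Thus \eqref{vert} and $m\sin\beta\le1$ yield
\[
\sin\beta\,\sinh y\;\Phi'(w)\le\Phi(w).
\]
Choose $y>0$ with $\cosh y=1/\cos\beta$. Then $w=\eta/\cos\beta\ge\eta$ and $\sin\beta\sinh y=w+\eta$. The last inequality becomes
\[
b_0\ge\sum_{k\ge1}b_kw^{k-1}\bigl(k(w+\eta)-w\bigr)\ge\sum_{k\ge1}b_k\eta^k .
\]
Hence $\Lambda(G)=\Phi(-\eta)\ge b_0-\sum_{k\ge1}b_k\eta^k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part I]
Let $L\ge\pi M$. For large $N$ put $\delta=L/N$, $n=\lfloor T/\delta\rfloor$ and $r_j=r(j\delta)$. Restricting the kernels $(M\pm(s+t))r(s-t)$ to the points $(j-n/2)\delta$, $0\le j\le n$, we see that Proposition \ref{disc} applies with $m=M/\delta\le N/\pi$. Use it with $\theta=\alpha/N$ and rescale. This gives a measure $\sigma_N$ on $(\alpha+2\pi\Z)/L$, supported in $[-\pi/\delta,\pi/\delta]$, whose Fourier transform equals $r$ at the points $j\delta$, $|j|\le n$.

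Fix $0<a\le T$ and let $k=\lfloor a/\delta\rfloor$. The average of $\cos(j\delta x)$ over $|j|\le k$ is at most $\pi/(a|x|)$ for $|x|\le\pi/\delta$. Consequently,
\[
\sigma_N\bigl(\{|x|\ge2\pi/a\}\bigr)\le2\sup_{|t|\le a}\bigl(r(0)-r(t)\bigr),
\]
and the sequence is tight. Along a weakly convergent subsequence the Fourier transforms converge locally uniformly. The limit is therefore a spectral measure of $r$, carried by $(\alpha+2\pi\Z)/L$. This proves (a).
\end{proof}

The next two examples show that the constant is optimal and that both sides of the dichotomy occur for ordinary processes.

\begin{exmp}
Let $T=1$ and $r(t)=e^{-\epsilon|t|}\cos\pi t$. If an odd integer $N$ is a period, then $-e^{-\epsilon}=r(1)\ge-\cos(\pi/N)$. So $L_*(r)\ge(1-o(1))\pi(2\epsilon)^{-1/2}$ as $\epsilon\downarrow0$.

By the Schur product theorem, $M(r)\le M(e^{-\epsilon|\cdot|})$. The reproducing kernel Hilbert space of $e^{-\epsilon|s-t|}$ on $[-\frac12,\frac12]$ has the norm
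\[
\|f\|_*^2=\frac1{2\epsilon}\int(f'^2+\epsilon^2f^2)\dd t+\frac12\Bigl(f(\tfrac12)^2+f(-\tfrac12)^2\Bigr).
\]
For $f=\sum_ja_je^{-\epsilon|\cdot-t_j|}$ with real $a_j$, it follows that
\[
\sum_{j,k}a_ja_k(t_j+t_k)e^{-\epsilon|t_j-t_k|}=2\langle tf,f\rangle_*\le\|f\|_*^2+\frac{f(\frac12)^2-f(-\frac12)^2}{2\epsilon}.
\]
The functionals $f(\frac12)\pm f(-\frac12)$ are orthogonal, with squared norms $2(1\pm e^{-\epsilon})$. So the last numerator is at most $(1-e^{-2\epsilon})^{1/2}\|f\|_*^2$, and $M(r)\le1+(2\epsilon)^{-1/2}$. Thus $\pi$ cannot be lowered in (a) or (c).
\end{exmp}

\begin{exmp}
Let $r(t)=e^{-|t|}+\sum_{k\ge1}2^{-k}\cos(2^kt)$. The first term has finite aperture by Proposition \ref{delay}, so all large multiples of $\pi$ are periods of $r$. Take a real $\psi\in\Sc_{T/2}$ with $\psi(0)=1$, and put $F(x)=(x-2^k-i2^{-k/2})\psi(x-2^k)$. Then $\|F\|^2=O(4^{-k})$, while $\im(\bar FF')=2^{-k/2}\psi(x-2^k)^2$ has integral at least $2^{-1-3k/2}$. Hence $M(r)=\infty$, and by (d) almost no number is a period.
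\end{exmp}

\section{\textbf{Finitely dependent extensions}}

Let $H$ be the complex Hilbert space obtained by completing $\E_{T/2}$ under $\|\cdot\|$. It is spanned by the functions $e_s(x)=e^{isx}$, $|s|\le T/2$.

\begin{definition}
A \emph{bridge} of length $L>0$ is a map $Y$ from $[-T/2,L+T/2]$ to a Hilbert space such that $\langle Y(s),Y(t)\rangle=r(s-t)$ whenever $|s-t|\le T$. It defines isometries $J_0,J_1$ on $H$ by $J_0e_s=Y(s)$ and $J_1e_s=Y(L+s)$. Its \emph{transfer operator} is the contraction $J_0^*J_1$. We denote by $\K_L$ the set of transfer operators of bridges of length $L$.
\end{definition}

Each spectral measure $\sigma$ gives the bridge $Y(s)=e_s\in L^2(\sigma)$. Its transfer operator $U_L^\sigma\in\K_L$ satisfies $\langle U_L^\sigma F,G\rangle=\int e^{iLx}F\bar G\dd\sigma$.

\begin{proposition}\label{bridge}
\begin{enumerate}
\item[(a)] $\K_L$ is convex and compact in the weak operator topology, and $\K_L\K_{L'}\subseteq\K_{L+L'}$.
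\item[(b)] $L$ is a period if and only if $I\in\K_L$. Hence a sum of periods is a period.
\item[(c)] If $0\in\K_L$, then $\ell_*(r)\le2L-T$.
\item[(d)] If $\K_L$ contains an operator of spectral radius less than $1$, then $\ell_*(r)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Gram kernels of bridges of length $L$ form a convex set which is compact under pointwise convergence. The transfer operator is an affine continuous function of the kernel. Given two bridges $Y,Y'$, identify $J_1f$ with $J_0'f$ for $f\in H$, and make the orthogonal complements of this common subspace orthogonal to each other. Then $Y$ followed by $Y'(\cdot-L)$ is a bridge, since any two points at distance at most $T$ lie in one of the two pieces. Its transfer operator is the product of those of $Y$ and $Y'$. This proves (a).

For the other statements we use averaging. Suppose that $Z$ maps $\R$ to a Hilbert space, that $\langle Z(s),Z(t)\rangle=r(s-t)$ for $|s-t|\le T$, and that this inner product is unchanged for all $s,t$ when both are shifted by $L$. Then
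\begin{equation}\label{avg}
\tilde r(t)=\frac1L\int_0^L\operatorname{Re}\langle Z(u+t),Z(u)\rangle\dd u
\end{equation}
is a positive definite extension of $r$.

If $L$ is a period, then $U_L^\sigma=I$ for a suitable $\sigma$. Conversely, $J_0^*J_1=I$ forces $J_0=J_1$. The bridge then extends to an $L$-periodic map $Z$, and $\tilde r$ is $L$-periodic. This proves (b).

Next take a bridge whose transfer operator $A$ has norm at most $1/2$. The block tridiagonal matrix with rows $(A^*,I,A)$ is positive semidefinite. So there are isometries $V_k$, $k\in\Z$, from $H$ into one Hilbert space, with $V_k^*V_{k+1}=A$ and $V_k^*V_l=0$ for $|k-l|\ge2$. The map $J_0f+J_1g\mapsto V_kf+V_{k+1}g$ is isometric. Extend it to the whole space of the bridge by sending the orthogonal complement to a new space $\mathcal N_k$, orthogonal to all the others. We obtain copies $Y_k$ of the bridge, and $Z(kL+s)=Y_k(s)$ defines a map to which \eqref{avg} applies. For $s\in[kL,(k+1)L]$, the vector $Z(s)$ lies in the closed span of $V_kH$, $V_{k+1}H$ and $\mathcal N_k$. Thus $\tilde r(t)=0$ for $|t|\ge3L$. By (a), this proves (d), on passing to a power of the given operator.

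If $A=0$, then $L>T$, and all the spaces $V_kH$ and $\mathcal N_k$ are mutually orthogonal. Now $Z(s)$ has a component in $V_kH$ only if $|s-kL|<L-T/2$, and in $\mathcal N_k$ only if $kL+T/2<s<(k+1)L-T/2$. So $\tilde r(t)=0$ for $|t|\ge2L-T$, which proves (c).
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}, Part II]
\underline{Statement (b)}. The lower bound is \eqref{low}. If $M<\infty$, apply (a) with $L=\pi M$ and $\alpha=0,\pi$. It shows that $I$ and $-I$ belong to $\K_L$. Hence $0\in\K_L$, and Proposition \ref{bridge}(c) gives the upper bound.

\underline{Statement (c)}. Every period of $r-c$ is a period of $r$, so the upper bound follows from (a). For the lower bound, suppose that every $L\ge L_0$ is a period. For $L\in[L_0,2L_0]$ choose a spectral measure $\sigma_L$ on $(2\pi/L)\Z$, and put
\[
c=\inf_{L\in[L_0,2L_0]}\sigma_L(\{0\}).
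\]
The measures $\sigma_L-c\delta_0$ show that $r-c$ has all periods in $[L_0,2L_0]$. By Proposition \ref{bridge}(b), it has all periods $L\ge L_0$.

Pass to a weak limit of $\sigma_L-c\delta_0$ along a sequence on which the infimum is approached and $L$ converges to some $L_1\le2L_0$. The origin is uniformly isolated in the supports. So the limit $\sigma'$ is a spectral measure of $r-c$ carried by the \emph{nonzero} multiples of $2\pi/L_1$.

Consider bridges for $r-c$. For $0<u\le L_1$ we have $I\in\K_{L_0+L_1-u}$, and therefore $U_u^{\sigma'}\in\K_{L_0+L_1}$. The average of these operators over $u$ is zero, because $\int_0^{L_1}e^{iux}\dd u=0$ on the support of $\sigma'$. Thus $0\in\K_{L_0+L_1}$. Proposition \ref{bridge}(c) and \eqref{low} give
\[
M(r-c)\le2(L_0+L_1)\le6L_0 .
\]

\underline{Statement (d)}. Suppose that the set of periods has positive measure. It is closed under addition, so it contains an interval by Steinhaus' theorem, and hence a half-line. By (c), $M(r-c)<\infty$ for some $c\ge0$. By (a), $r-c$ has spectral measures on two disjoint lattices. Lemma \ref{riesz} and Cauchy's estimate then bound $|F(0)|$ and $|F'(0)|$ by a multiple of the norm of $F$ for $r-c$. Adding the atom $c\delta_0$ to the spectral measure changes the left side of \eqref{ap} by at most $2c|F(0)F'(0)|$ and increases the norm. Therefore $M(r)<\infty$.
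\end{proof}

\begin{remark}
The lower bounds in (b) and (c), and statement (d), use only the covariance. They hold for every relatively stationary process with finite variance and a continuous, nonconstant covariance. The existence statements use Gaussianity. For non-Gaussian processes we have no necessary and sufficient condition.
\end{remark}

\section{\textbf{Isotropic random fields}}

In this section $d\ge2$, and $C_d$ denotes a constant depending only on $d$.

\begin{theorem}\label{field}
\begin{enumerate}
\item[(a)] $M(r)-T\le\ell_*(r)\le C_dM(r)$, and every finite $L\ge C_dM(r)$ is a period of $r$.
\item[(b)] If the set of periods of $r$ contains an interval, then the restriction of $r$ to $B_{T_0}$ has finite aperture for every $0<T_0<T$.
\end{enumerate}
Consequently, for a nonconstant continuous isotropic covariance on $\R^d$, the restriction to every ball has all large periods if and only if the restriction to every ball has finite aperture.
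\end{theorem}

We reduce the theorem to the line. For a measure $\sigma$ on $\R^d$, let $\sigma^\circ$ be the symmetric measure on $\R$ such that $\int g\dd\sigma^\circ=\int g(|x|)\dd\sigma$ for even $g$. If $\sigma$ is a spectral measure of $r$, then testing against $\Sc_T$ shows that the Fourier transform of $\sigma^\circ$ on $[-T,T]$ depends only on $r$. Call it $r^\circ$. Taking $\sigma$ rotation invariant gives the turning bands formula
\begin{equation}\label{bands}
r(t)=\int_{S^{d-1}}r^\circ(t\cdot\theta)\dd\theta,\qquad t\in B_T,
\end{equation}
where $\mathrm d\theta$ is the uniform probability measure.

\begin{lemma}\label{radial}
We have $M(r^\circ)\le2\sqrt d\,M(r)$ and $\ell_*(r)\le C_d(\ell_*(r^\circ)+T)$.
\end{lemma}

\begin{proof}
\underline{The aperture}. Let $\sigma$ be rotation invariant, $\mu=\sigma^\circ$ and $M=M(r)$. For real $f,g\in\E_{T/2}$, applying \eqref{ap} to $f+i\lambda g$ and optimizing over $\lambda$ gives
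\[
\left|\int(f\partial_1g-g\partial_1f)\dd\sigma\right|\le M\|f\|\|g\|.
\]
Let $P,Q\in\Sc_{T/2}(\R)$ be real, with $P$ even and $Q$ odd. Take $f=P(|x|)$ and $g=x_1Q(|x|)/|x|$, and average over spheres. With norms now in $L^2(\mu)$, we get
\begin{equation}\label{dunkl}
\left|\int\Bigl(PQ'-P'Q+(d-1)\frac{PQ}u\Bigr)\dd\mu(u)\right|\le\sqrt d\,M\|P\|\|Q\|.
\end{equation}
For $P=Q/u$ the integrand is $d\,P^2$, so $\|Q/u\|\le M\|Q\|/\sqrt d$. Returning to general $P$ in \eqref{dunkl}, we find
\[
\left|\int(PQ'-P'Q)\dd\mu\right|\le2\sqrt d\,M\|P\|\|Q\|.
\]
This gives \eqref{ap} for $F=P+iQ$ with $m=2\sqrt dM$. Every real smooth density yields an $F$ of this form.

\underline{The range}. Let $K(x)=c_d|x|^{1-d}$, normalized so that $K\,\mathrm dx$ has Lebesgue measure as its radial image $(K\,\mathrm dx)^\circ$. For a Schwartz function $q$ we have $|K*q|\le C(1+|x|)^{1-d}$, with $C$ controlled by a Schwartz seminorm of $q$.

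We first find a radial $\chi\in C_c^\infty$, equal to $1$ on $B_1$, such that $W=K*\check\chi$ is nonnegative. Here $\check\chi$ has Fourier transform $\chi$. Let $k$ be the characteristic function of a radial probability density in $\Sc_1$. Let $\eta$ be a smooth radial function which equals $1$ on $B_1$ and vanishes outside $B_2$. For $R\ge2$ put
\[
\chi(t)=k(t/R)+\eta(t)\bigl(1-k(t/R)\bigr).
\]
The first term contributes at least $c(1+|x|)^{1-d}$ to $W$, with $c>0$ independent of $R$, since the corresponding density has mass bounded below on $B_1$. The second term has fixed support, and each of its derivatives is $O(1/R)$. It contributes $O(R^{-1}(1+|x|)^{1-d})$. So $W\ge0$ for some $R=R(d)$.

Let $r^\circ$ have an extension vanishing outside $[-\ell,\ell]$, with even spectral density $\rho_1$. Put $b=2(\ell+T)$ and $W_b(x)=b^{d-1}W(bx)$. Then $0\le W_b\le CK$, the spectrum of $W_b$ lies in $B_{Rb}$, and $\int fW_b=\int fK$ for $f\in\Sc_b$. By the Paley--Wiener--Schwartz theorem, the bounded function $\rho_1(|x|)$ has spectrum in $B_\ell$. For $t\in B_T$, apply the last identity to $f(x)=e^{it\cdot x}\rho_1(|x|)\psi(\epsilon x)$, where $\psi\in\Sc_1$ and $\psi(0)=1$, and let $\epsilon\downarrow0$. By dominated convergence and \eqref{bands},
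\[
\int e^{it\cdot x}\rho_1(|x|)W_b(x)\dd x=\int e^{it\cdot x}\rho_1(|x|)K(x)\dd x=r(t).
\]
So $\rho_1(|x|)W_b(x)$ is a spectral density of $r$, and its Fourier transform vanishes outside $B_{\ell+Rb}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
The bounds in (a) follow from \eqref{low}, Lemma \ref{radial} and Theorem \ref{main}(b), since $T\le M(r)$. If an extension $\tilde r$ vanishes outside $B_\ell$ and $L\ge\ell+T$, then $\sum_{k\in\Z^d}\tilde r(t+Lk)$ is a periodic positive definite extension. This proves (a).

For (b), choose $\epsilon>0$ and $L_0$ such that $T_0+2\epsilon\le T$ and every $L\in J=[L_0-\epsilon,L_0+\epsilon]$ is a period. Let $\sigma_L$ be a spectral measure on $(2\pi/L)\Z^d$. We use $H$ and $\K_L$ for the restriction of $r^\circ$ to $[-T_0,T_0]$. It suffices to find an operator in $\K_{L_0}$ of spectral radius less than $1$. Indeed, Proposition \ref{bridge}(d), Lemma \ref{radial} and \eqref{low} then give finite aperture on $B_{T_0}$.

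\underline{Step 1: a reference measure}. Each $\sigma_L^\circ$ has locally finite support and a nonzero atom. A given $u\ne0$ is an atom for at most countably many $L$. So these measures have uncountably many atoms in all, and in particular they do not all coincide. By Lemma \ref{riesz} and Montel's theorem, the elements of $H$ are entire functions, and restriction from $H$ to $C[-R,R]$ is compact for each $R$.

Choose $L_1,L_2,\ldots\in J$ such that $\mu=\sum_i2^{-i}\sigma_{L_i}^\circ$ has infinitely many atoms in some bounded interval. Averaging $\sum_i2^{-i}\sigma_{L_i}$ over rotations shows that $\mu$ is the radial image of a rotation invariant spectral measure of $r$.

\underline{Step 2: localization near an axis}. Let $w$ be the convolution of $|x_1|^{d-1}$ with a nonnegative, nonzero element of $\Sc_{\epsilon/2}(\R)$. Then $w$ is comparable to $(1+|x_1|)^{d-1}$. Let $\psi\in\Sc_{\epsilon/2}(\R^{d-1})$ be nonnegative with $\psi(0)>0$, and put
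\[
\Psi(x)=w(x_1)\psi(x'),\qquad\Psi_1(x)=|x'|^4\Psi(x).
\]
Both functions have spectrum in $B_\epsilon$. Let $p(u)$ and $p_1(u)$ be their means over the sphere of radius $|u|$. These are bounded, since $\psi$ decays rapidly and $\int(1+|u||\theta'|)^{-d}\dd\theta\le C(1+|u|)^{1-d}$. The caps on which $|x'|$ is small show that $p$ is also bounded away from zero. After scaling $\psi$, we have $0<c\le p\le1$.

For even $g\in\Sc_{T_0+\epsilon}(\R)$, the function $g(|x|)\Psi(x)$ lies in $\Sc_T$. Its integral is the same for $\sigma_L$ and for the rotation invariant measure of Step 1. Hence $\mu_L=(\Psi\sigma_L)^\circ$ and $p\mu$ agree on $\Sc_{T_0+\epsilon}$. By Fatou's lemma $\mu_L$ is finite, so the two measures agree on $\E_{T_0+\epsilon}$. The same holds for $(\Psi_1\sigma_L)^\circ$ and $p_1\mu$. In particular, $\mu_L+(1-p)\mu$ is a spectral measure of $r^\circ$ on $[-T_0,T_0]$. Let $A_L\in\K_{L_0}$ be its transfer operator.

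On the support of $\sigma_L$ we have $e^{iL|x_1|}=1$, and so, for $x\neq0$,
\[
\bigl|e^{\pm iL|x|}-1\bigr|\le L(|x|-|x_1|)\le L|x'|^2/|x| .
\]
For $F\in\E_{T_0/2}$ and $R\ge1$, put $N_R(F)=\sup_{|u|\le R}|F(u)|+\|F\|/R$. Splitting at $|u|=R$ and using $\Psi_1$ on the outer part, we obtain
\[
\int|F|^2|e^{iLu}-1|^2\dd\mu_L\le CN_R(F)^2,
\]
where $C$ does not depend on $F$, $R$ or $L\in J$. Let also $G\in\E_{T_0/2}$. Since $F\bar Ge^{i(L_0-L)u}\in\E_{T_0+\epsilon}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{approx}
\left|\langle A_LF,G\rangle-\int F\bar G\bigl(e^{i(L_0-L)u}p+e^{iL_0u}(1-p)\bigr)\dd\mu\right|\le CN_R(F)\|G\|.
\end{equation}

\underline{Step 3: averaging over $L$}. Average $A_L$ over finer and finer uniform grids in $J$, and let $A\in\K_{L_0}$ be a weak cluster point. It satisfies \eqref{approx} with $e^{i(L_0-L)u}$ replaced by $\sin(\epsilon u)/(\epsilon u)$. The resulting multiplier has modulus at most $1$, and at most $1-c+1/(\epsilon R)$ for $|u|>R$. Hence
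\[
\|AF\|\le(1-c)\|F\|+CN_R(F),\qquad F\in H .
\]
By the compactness in Step 1, the essential norm of $A$ is at most $1-c$.

The contraction $A'=(A+U_{L_0}^\mu)/2\in\K_{L_0}$ thus has essential norm less than $1$. If its spectral radius were $1$, it would have a unit eigenvector $F$ with an eigenvalue $\lambda$ of modulus $1$. This forces $\int e^{iL_0u}|F|^2\dd\mu=\lambda$. So $F$ vanishes at every atom $u$ of $\mu$ with $e^{iL_0u}\ne\lambda$. These atoms have a finite accumulation point, and $F$ is entire, so $F=0$. This contradiction completes the proof.
\end{proof}

\section{\textbf{Mat\'ern fields and the location of the supremum}}

The Mat\'ern covariance with smoothness $\nu>0$ and correlation length $\lambda>0$ has spectral density proportional to $(\kappa^2+|x|^2)^{-\nu-d/2}$, where $\kappa=\sqrt{2\nu}/\lambda$. For a window of unit size, Bachmayr, Graham, Nguyen and Scheichl \cite{bgns} proved that smooth truncation gives a periodic extension once the torus has size
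\[
C\bigl(1+\lambda\max\{\sqrt\nu\,(1+|\log\nu|),\,1/\sqrt\nu\}\bigr).
\]
We show that the logarithm disappears when the extension may be chosen freely, and that no method can do better for $\nu\ge3$.

\begin{corollary}
Let $d\ge1$, and let $r$ be a Mat\'ern covariance restricted to $B_T$. Then
\[
M(r)\le T+\lambda(2\nu+d)/\sqrt{2\nu},
\]
and every $L\ge C_d(T+\lambda\max\{\sqrt\nu,1/\sqrt\nu\})$ is a period. If $\nu\ge3$, every period satisfies $L\ge c(T+\lambda\sqrt\nu)$, with an absolute constant $c>0$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{delay} with $h(x_1)$ proportional to $(a-ix_1)^{-\nu-d/2}$, where $a^2=\kappa^2+|x'|^2$. Since $\im(h'/h)\le(\nu+d/2)/\kappa$, the bound on $M(r)$ follows. Theorems \ref{main} and \ref{field} give the periods.

Let $L$ be a period and $\nu\ge3$. Then $L>T$, since $r(t)<r(0)$ for $t\ne0$. Restricting to an axis and rescaling, we may assume that $d=1$ and $\kappa=1$. Put $k=\lfloor\nu/3\rfloor$, $\omega=2\pi/L$, and $P(x)=(x^{-1}\im(1+ix)^k)^3$. The polynomial $x^2(x^2-\omega^2)P(x)^2$ is nonnegative on $\omega\Z$ and has degree at most $6k-2<2\nu$. Moments up to this order are derivatives of $r$ at $0$, so they agree for all spectral measures. With $\rho(x)=(1+x^2)^{-\nu-1/2}$, we conclude that
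\[
\omega^2\int x^2P^2\rho\dd x\le\int x^4P^2\rho\dd x .
\]
Here $P^2\rho=(1+x^2)^{\gamma}x^{-6}\sin^6(k\arctan x)$ with $-7/2<\gamma<0$. The right side is at most $\int\min(1,k|x|)^6x^{-2}\dd x\le Ck$. The integral on the left is at least $ck^3$, from the interval $[0,1/k]$ alone. So $L\ge ck$. Undoing the scaling gives $L\ge c\nu/\kappa$, as required.
\end{proof}

Finally, we return to random locations. It was shown in \cite{ssw} that periodicity bounds the density of the location of the supremum from below. Their argument, combined with Theorem \ref{main}, gives such a bound for Gaussian processes that need not be periodic.

\begin{corollary}
Let $d=1$. Suppose that $\mathbf X$ has continuous paths and finite aperture. Then its supremum is attained at an almost surely unique point $\tau_{\mathbf X}$, and for every Borel set $B\subseteq[-T/2,T/2]$,
\[
\mathbb P(\tau_{\mathbf X}\in B)\ge\frac{|B|}{\pi M_0(r)} .
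\]
\end{corollary}

\begin{proof}
Evaluating the kernel that defines $M=M(r)$ at the two points $\pm t/2$ gives $M^2r(t)^2\le(M^2-t^2)r(0)^2$. So $X(s)-X(t)$ has positive variance for $s\ne t$. A continuous Gaussian process with this property has an almost surely unique maximizer \cite[Lemma 2.6]{kp}.

Let $L>\pi M_0(r)$. Then $L$ is a period, and $L>T$. Let $\mathbf Y$ be an $L$-periodic extension; it has a continuous version because $\mathbf X$ does. Let $\zeta$ be its first maximizer in $[0,L)$, and let $U$ be independent of $\mathbf Y$ and uniform on $[0,L)$. The process $Y(\cdot+U)$ is again an extension. It has a global maximum at $\zeta-U$, which is uniform modulo $L$. Whenever this point falls in $B$, so does the maximizer on $[-T/2,T/2]$. Hence $\mathbb P(\tau_{\mathbf X}\in B)\ge|B|/L$, and we let $L\downarrow\pi M_0(r)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akh} Akhiezer, N. I. (1965). \emph{The Classical Moment Problem and Some Related Questions in Analysis}. Oliver \& Boyd.
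\bibitem{bcm} Bachmayr, M., Cohen, A. and Migliorati, G. (2018). Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients. \emph{J. Fourier Anal. Appl.} 24, 621--649.
\bibitem{bgns} Bachmayr, M., Graham, I. G., Nguyen, V. K. and Scheichl, R. (2020). Unified analysis of periodization-based sampling methods for Mat\'ern covariances. \emph{SIAM J. Numer. Anal.} 58, 2953--2980.
\bibitem{baranov} Baranov, A. D. (2000). Differentiation in de Branges spaces and embedding theorems. \emph{J. Math. Sci.} 101, 2881--2913.
\bibitem{cfpp} Carli, F., Ferrante, A., Pavon, M. and Picci, G. (2011). A maximum entropy solution of the covariance extension problem for reciprocal processes. \emph{IEEE Trans. Automat. Control} 56, 1999--2012.
\bibitem{dms} Dembo, A., Mallows, C. L. and Shepp, L. A. (1989). Embedding nonnegative definite Toeplitz matrices in nonnegative definite circulant matrices, with application to covariance estimation. \emph{IEEE Trans. Inform. Theory} 35, 1206--1212.
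\bibitem{dn} Dietrich, C. R. and Newsam, G. N. (1997). Fast and exact simulation of stationary Gaussian processes through circulant embedding of the covariance matrix. \emph{SIAM J. Sci. Comput.} 18, 1088--1107.
\bibitem{dg} Dym, H. and Gohberg, I. (1981). Extensions of band matrices with band inverses. \emph{Linear Algebra Appl.} 36, 1--24.
\bibitem{gale} Gale, D. (1963). Neighborly and cyclic polytopes. \emph{Proc. Sympos. Pure Math.} 7, 225--232.
\bibitem{gneiting} Gneiting, T., \v Sev\v c\'ikov\'a, H., Percival, D. B., Schlather, M. and Jiang, Y. (2006). Fast and exact simulation of large Gaussian lattice systems in $\R^2$: exploring the limits. \emph{J. Comput. Graph. Statist.} 15, 483--501.
\bibitem{gknss} Graham, I. G., Kuo, F. Y., Nuyens, D., Scheichl, R. and Sloan, I. H. (2018). Analysis of circulant embedding methods for sampling stationary random fields. \emph{SIAM J. Numer. Anal.} 56, 1871--1895.
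\bibitem{kp} Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18, 191--219.
\bibitem{krein} Krein, M. G. (1940). Sur le probl\`eme du prolongement des fonctions hermitiennes positives et continues. \emph{Dokl. Akad. Nauk SSSR} 26, 17--22.
\bibitem{matheron} Matheron, G. (1973). The intrinsic random functions and their applications. \emph{Adv. in Appl. Probab.} 5, 439--468.
\bibitem{nd} Newsam, G. N. and Dietrich, C. R. (1994). Bounds on the size of nonnegative definite circulant embeddings of positive definite Toeplitz matrices. \emph{IEEE Trans. Inform. Theory} 40, 1218--1220.
\bibitem{pv} Parthasarathy, K. R. and Varadhan, S. R. S. (1964). Extension of stationary stochastic processes. \emph{Theory Probab. Appl.} 9, 65--71.
\bibitem{rudin} Rudin, W. (1970). An extension theorem for positive-definite functions. \emph{Duke Math. J.} 37, 49--53.
\bibitem{ss} Samorodnitsky, G. and Shen, Y. (2013). Is the location of the supremum of a stationary process nearly uniformly distributed? \emph{Ann. Probab.} 41, 3494--3517.
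\bibitem{ssw} Shen, J., Shen, Y. and Wang, R. (2016). Random locations of periodic stationary processes. arXiv:1603.01527.
\bibitem{stein} Stein, M. L. (2002). Fast and exact simulation of fractional Brownian surfaces. \emph{J. Comput. Graph. Statist.} 11, 587--599.
\bibitem{wc} Wood, A. T. A. and Chan, G. (1994). Simulation of stationary Gaussian processes in $[0,1]^d$. \emph{J. Comput. Graph. Statist.} 3, 409--432.
\end{thebibliography}
\end{document}
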